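\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Krat}{\mathbf{K}_{\operatorname{rat}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

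\title{A saturation theorem for polynomials over Noetherian rings and an application to dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a countable Noetherian ring. We show that the topological rational Kronecker factor of a minimal $R$-system is characteristic for orbits along a polynomial over $R$, under a condition on its leading term and one on its derivative. This settles the analogue over $\F_q[t]$ of the dense orbit conjecture of Glasner, Huang, Shao, Weiss and Ye in every degree prime to $q$. For each infinite finitely generated ring, it also determines the powers for which that analogue holds. We give a counterexample over a polynomial ring in infinitely many variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomial averages over rings}

Weyl's equidistribution theorem and the spectral theorem show that, for an integer polynomial $P$, the limit of the averages
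\begin{align*}
\frac1N\sum_{n=1}^N f\circ T^{P(n)}
\end{align*}
depends only on the projection of $f$ to the rational eigenfunctions of $T$, provided that $P$ is nonconstant. This observation underlies Furstenberg's proof of recurrence along squares \cite{Fu}. In a totally ergodic system the limit is therefore the integral of $f$.

The same averages can be formed when the additive group of a ring $R$ acts and $P$ has coefficients in $R$. Bergelson, Leibman and McCutcheon \cite{BLM} proved polynomial recurrence theorems over countable integral domains. For $R=\F_q[t]$, versions of Weyl's theorem in degrees beyond the characteristic are due to Bergelson and Leibman \cite{BL} and to L\^e, Liu and Wooley \cite{LLW}. This paper concerns the topological side of the theory. All rings are commutative, unital and countable, and an ideal is called \emph{cofinite} if it has finite index.

\begin{definition}
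A polynomial $P\in R[s]$ of degree $k\geq1$ with leading coefficient $a$ is \emph{tame} if the ideal $kaR$ is cofinite. An element $r\in R$ is \emph{regular} for $P$ if the ideal $P'(r)R$ is cofinite.
\end{definition}

Over the ring of integers of a number field every nonconstant polynomial is tame. Over $\F_q[t]$, a polynomial is tame exactly when its degree is prime to $q$. In both cases a tame polynomial has only finitely many elements that are not regular.

\subsection{Topological characteristic factors}

Glasner \cite{Gl} introduced characteristic factors into topological dynamics. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that pro-nilfactors play this role for arithmetic progressions in minimal $\Z$-systems, and Qiu \cite{Qiu} did so for integer polynomials. Refinements appear in \cite{YY,GKLMRR}. \'Alvarez \cite{Al} treated commuting transitive transformations and polynomials of distinct degrees, where the rational Kronecker factor suffices. We state saturation in the form used there.

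In these results the variable ranges over the integers, and the polynomial ones rest on PET induction. That method reduces a polynomial to the homomorphisms obtained from it by differencing, and it needs their images to act transitively. Over other rings the images can have infinite index, and then even total minimality does not supply this. For instance, $s^{p+1}$ over $\F_p[t]$ leads to $s\mapsto h^ps+hs^p$, and $s^2$ over $\F_p[t_1,t_2]$ leads to $s\mapsto 2hs$. Our first theorem needs no such transitivity.

\begin{maintheorem}\label{thm:A}
Let $R$ be an infinite Noetherian ring, let $(X,T)$ be a minimal $R$-system and let $P\in R[s]$ be tame. Then $X$ contains a dense $G_\delta$ set $\Omega$ with the following property. If $x\in\Omega$, if $r$ is regular for $P$, and if $(T^{P(r)}x,y)\in\Krat(X)$, then
\begin{align*}
y\in\overline{\{T^{P(s)}x:s\in R\}}.
\end{align*}
\end{maintheorem}

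The rational Kronecker relation $\Krat(X)$ is defined in Section~\ref{subsec:Krat}.

The proof uses an invariant measure in place of PET induction. The difficulty is that a totally minimal system may have many measurable rational eigenfunctions, while the values of $P$ may form a null set in the profinite completion $\hR$. The ergodic theorem alone then does not connect two open sets. As in the colour-focusing arguments of \cite{HSY,Qiu,Al}, we cover by finitely many translates of an open set. It remains to find one point whose orbit along $P$ visits $N$ given open sets, and we let these visits occur at $N$ independent times. The resulting problem in $\hR$ is solved one maximal ideal at a time.

\subsection{The dense orbit problem}

An $R$-system is \emph{totally minimal} if every subgroup of finite index acts minimally.

\begin{definition}
A polynomial $P\in R[s]$ has the \emph{dense orbit property} if, in every totally minimal $R$-system $(X,T)$, the set $\{T^{P(s)}x:s\in R\}$ is dense for all $x$ in a dense $G_\delta$ subset of $X$.
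\end{definition}

For $R=\Z$, the authors of \cite{GHSWY} established this property for quadratic polynomials and conjectured it for all nonconstant ones. Qiu \cite{Qiu} proved the conjecture. To our knowledge, its analogue over $\F_q[t]$ and over general finitely generated rings has remained open. We prove the following.

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Every polynomial over $\F_q[t]$ whose degree is prime to $q$ has the dense orbit property.
\item Let $R$ be an infinite finitely generated ring and let $k\in\N$. Then $s^k$ has the dense orbit property if and only if $R/kR$ is finite.
\end{enumerate}
\end{maintheorem}

Thus $s^k$ has the property over $\F_q[t_1,\dots,t_n]$ exactly when $k$ is prime to $q$, and the set of degrees in (1) cannot be enlarged. Squares have the property over $\Z[\frac12][t]$ and lack it over $\Z[t]$.

In the negative cases of Theorem~\ref{thm:B}, the values of the polynomial lie in a subgroup of infinite index. For larger rings there is a second obstruction, which is detected neither by subgroups nor by eigenfunctions.

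\begin{maintheorem}\label{thm:C}
Let $p$ be a prime, $R=\F_p[t_1,t_2,\dots]$ and $P(s)=s(s^p-s)^{p+1}$. There is a totally minimal $R$-system $(X,T)$, with no nonconstant continuous eigenfunction, such that
\begin{enumerate}
\item the homeomorphisms $T^{P(s)}$, $s\in R$, generate the whole group $\{T^r:r\in R\}$;
\item there is no $x\in X$ for which $\{T^{P(s)}x:s\in R\}$ is dense.
\end{enumerate}
\end{maintheorem}

This polynomial is monic, of degree prime to $p$. Our method handles one polynomial at a time and does not give joint transitivity. It also leaves the following question open.

\begin{question}
Let $P$ be a polynomial over $\F_q[t]$ whose degree is divisible by the characteristic. If the elements $P(s)-P(0)$ generate a subgroup of finite index, does $P$ have the dense orbit property?
\end{question}

\section{Background}

\subsection{Topological dynamics}

For a countable abelian group $G$, a \emph{$G$-system} $(X,T)$ is an action $(T^g)_{g\in G}$ by homeomorphisms of a compact metric space. It is \emph{minimal} if all orbits are dense. For a ring $R$, an $R$-system is a system for the additive group of $R$.

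In a minimal system, finitely many translates of any nonempty open set cover the space. There is an ergodic invariant probability measure, and it has full support. A factor map between minimal systems sends nonempty open sets to sets with nonempty interior, so preimages of closed nowhere dense sets are nowhere dense.

\subsection{Cofinite ideals}

Let $R$ be a Noetherian ring. It has countably many ideals, and a product of cofinite ideals is cofinite. An ideal $\fa$ contains a product of primes that are minimal over it. Hence, if $\fa$ is not cofinite, neither is some minimal prime $\fp$ over $\fa$. Such a prime is associated to $R/\fa$, that is, $\fp=\{y:by\in\fa\}$ for some $b\in R$ \cite[Theorem 6.5]{Ma}.

A character of $(R,+)$ is \emph{rational} if it is trivial on a cofinite ideal, and \emph{irrational} otherwise. The rational characters form a countable group. For $b\in R$ we write $(b\cdot\chi)(y)=\chi(by)$.

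\begin{lemma}\label{lem:cofinite}
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item If $A\neq A'$ are positive integers, an ideal containing $y^A-y^{A'}$ for all $y\in R$ is cofinite.
\item For each $Q\in\N$, only finitely many maximal ideals have index at most $Q$.
\item If $\chi$ is irrational and $\fb$ is cofinite, then $b\cdot\chi$ is irrational for some $b\in\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
A domain satisfying the identity $y^A=y^{A'}$ is finite, which gives (1). The ideals in (2) contain $y^{1+Q!}-y$ for all $y$, so they all contain one cofinite ideal. For (3), suppose that $b\cdot\chi$ is rational for each $b$ in a finite generating set of $\fb$. These characters are trivial on a common cofinite ideal $J$, and then $\chi$ is trivial on $\fb J$.
\end{proof}

Let $\hR$ be the inverse limit of the finite quotient rings of $R$. By the Chinese remainder theorem,
\begin{align*}
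\hR=\prod_{\fm}\hR_\fm,\qquad \hR_\fm=\varprojlim R/\fm^n.
\end{align*}
Here and below, $\fm$ ranges over the cofinite maximal ideals. The characters of $\hR$ are the rational characters of $R$. The closure of a cofinite ideal $I$ in $\hR$ is an open ideal $\overline I=\prod_\fm I_\fm$, and $I_\fm=\hR_\fm$ unless $I\subseteq\fm$. Integrals over compact groups are taken with respect to the Haar probability measure.

\subsection{The topological rational Kronecker factor}\label{subsec:Krat}

Let $(X,T)$ be a minimal $R$-system and $I$ a subgroup of finite index. The translates of an $I$-minimal subset form a finite clopen partition of $X$. We call its members the \emph{$I$-components}. Define
\begin{align*}
\Krat(X)=\{(x,y):x\text{ and }y\text{ lie in the same $I$-component for every cofinite ideal }I\}.
\end{align*}
This is a closed invariant equivalence relation, and the images of the components form a clopen base of the factor $X_{\operatorname{rat}}=X/\Krat(X)$. For $R=\Z$ it is the factor considered in \cite{GKR}. If $X$ is totally minimal, then $\Krat(X)=X\times X$.

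\subsection{Means and bias}

A bounded function on a countable abelian group \emph{has mean $c$} if its averages along every F\o lner sequence tend to $c$. Every invariant mean then assigns it the value $c$. Zorin-Kranich's convergence theorem, applied to rotations of the circle, gives the following.

\begin{theorem}[\cite{ZK}]\label{thm:mean}
For an ideal $I$ of a ring $R$, a character $\chi$ of $R$ and $P\in R[s]$, the function $\chi\circ P$ has a mean on $I$.
\end{theorem}

Let $V_1,\dots,V_d$ be finite $\F_p$-vector spaces, and let $\Phi$ be a function on their product that is a character in each variable. Its \emph{bias} is its average value. For any $i$, the bias equals the probability, over the other variables, that $\Phi$ is trivial in the $i$-th variable. So it is nonnegative, and it does not decrease when $V_i$ is replaced by a subspace.

\begin{theorem}[{\cite[Theorem 1.5]{Lo}}]\label{thm:bias}
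The bias of a product of two such functions is at least the product of their biases.
\end{theorem}

\section{Equidistribution along a tame polynomial}

The goal of this section is the following form of Weyl's theorem. For $R=\F_q[t]$, compare \cite{BL,LLW}.

\begin{proposition}\label{prop:weyl}
Let $R$ be a Noetherian ring, $P\in R[s]$ a tame polynomial, $I$ a cofinite ideal and $\chi$ an irrational character. Then $\chi\circ P$ has mean zero on $I$.
\end{proposition}

We begin in positive characteristic, where differencing lowers the digit sum of an exponent rather than the exponent itself.

\begin{lemma}\label{lem:charp}
Let $D$ be a Noetherian ring of prime characteristic $p$. Let $(\psi_m)$ be characters of $D$ indexed by finitely many positive integers prime to $p$, at least one of them irrational. Then $F(y)=\prod_m\psi_m(y^m)$ has mean zero on $D$.
\end{lemma}

\begin{proof}
Choose a cofinite ideal $J$ on which all the rational $\psi_m$ are trivial. Their factors in $F$ are constant on each coset of $J$. Let $d$ be the largest base $p$ digit sum of an $m$ for which $\psi_m$ is irrational.

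For a tuple $\be=(e_1,\dots,e_d)$ of nonnegative integers with $\min_i e_i=0$, define a surjective ring homomorphism
\begin{align*}
\mu_\be\colon D^{\otimes d}\to D,\qquad y_1\otimes\dots\otimes y_d\mapsto y_1^{p^{e_1}}\cdots y_d^{p^{e_d}},
\end{align*}
where tensor products are over $\F_p$.

If $m$ has digits $m_0,m_1,\dots$, then $y^m$ is a product of $\sum_e m_e$ additive functions of $y$. Its $d$-fold difference in the directions $y_1,\dots,y_d$ vanishes when $\sum_e m_e<d$. When $\sum_e m_e=d$, it equals
\begin{align*}
\Big(\prod_e m_e!\Big)\sum_{\be}\mu_\be(y_1\otimes\dots\otimes y_d),
\end{align*}
summed over the tuples in which each $e$ occurs $m_e$ times. These tuples determine $m$, they have minimum $0$ because $p\nmid m$, and $\prod_e m_e!$ is prime to $p$. Hence the $d$-fold multiplicative difference of $F$ in directions $y_i\in J$ is $\Phi(y_1\otimes\dots\otimes y_d)$, where
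\begin{align*}
\Phi=\prod_{\be\in E}\psi_\be\circ\mu_\be,
\end{align*}
the set $E$ is finite and nonempty, and every $\psi_\be$ is irrational. For a finite subgroup $V\leq J$ and $y\in D$, applying the Cauchy--Schwarz inequality $d$ times gives
\begin{align}\label{eq:CS}
\big|\E_{v\in V}F(y+v)\big|^{2^d}\leq \E_{y_1,\dots,y_d\in V}\,\Phi(y_1\otimes\dots\otimes y_d).
\end{align}

For a character $\Psi$ of $D^{\otimes d}$, let $\beta(\Psi)$ be the infimum of its bias on $V_1\times\dots\times V_d$ over all finite subgroups $V_i\leq J$. By monotonicity, the infimum may be taken over $V_1=\dots=V_d$. In view of \eqref{eq:CS}, it suffices to prove that $\beta(\Phi)=0$. Suppose that $\beta(\Phi)>0$.

If $u=u_1\otimes\dots\otimes u_d$, the bias of $u\cdot\Phi$ on $\prod_iV_i$ is the bias of $\Phi$ on $\prod_i u_iV_i$, so $\beta(u\cdot\Phi)>0$. Since $(u+u')\cdot\Phi=(u\cdot\Phi)(u'\cdot\Phi)$, Theorem~\ref{thm:bias} gives $\beta(u\cdot\Phi)>0$ for all $u\in D^{\otimes d}$.

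We use this to isolate one factor of $\Phi$. Fix $\be\in E$, and number the variables so that $e_1=0$. For $\be'\in E\setminus\{\be\}$, the tuple $\be-\be'$ is not constant, so $e_i+e_j'\neq e_j+e_i'$ for some $i,j$. Write $\iota_i$ for the inclusion of $D$ as the $i$-th tensor factor. For every $y\in D$,
\begin{align*}
\iota_i\big(y^{p^{e'_j}}\big)-\iota_j\big(y^{p^{e'_i}}\big)\in\ker\mu_{\be'},
\end{align*}
and $\mu_\be$ maps this element to $y^{p^{e_i+e_j'}}-y^{p^{e_j+e_i'}}$. By Lemma~\ref{lem:cofinite}(1), the ideal $\mu_\be(\ker\mu_{\be'})$ is cofinite. Therefore so is
\begin{align*}
\fb=\mu_\be\Big(\bigcap_{\be'\in E\setminus\{\be\}}\ker\mu_{\be'}\Big),
\end{align*}
which contains the product of these ideals. By Lemma~\ref{lem:cofinite}(3), there is $u$ in the intersection such that $\psi=\mu_\be(u)\cdot\psi_\be$ is irrational. Then $u\cdot\Phi=\psi\circ\mu_\be$.

The ideal $\fc=\{y\in D:\psi\text{ is trivial on }yJ\}$ is not cofinite, since $\psi$ is trivial on $\fc J$. So $\fc$ lies in a prime $\fp$ with $D/\fp$ infinite. Letting $V_1$ exhaust $J$, we obtain for all $V_2,\dots,V_d$
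\begin{align*}
\beta(\psi\circ\mu_\be)\leq \mathbb{P}_{y_i\in V_i}\big(y_2^{p^{e_2}}\cdots y_d^{p^{e_d}}\in\fp\big)\leq\sum_{i=2}^d\frac1{[V_i:V_i\cap\fp]}.
\end{align*}
When $d=1$, the empty product is $1\notin\fp$ and the bound is $0$. In general $J$ has infinite image in $D/\fp$, so the bound can be made arbitrarily small. This contradicts $\beta(u\cdot\Phi)>0$.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $D$ be an infinite Noetherian domain, and let $\psi$ be a character of $D$ that is nontrivial on every nonzero ideal. If $Q\in D[y]$ has degree $n\geq 1$ and $n\neq0$ in $D$, then $\psi\circ Q$ has mean zero.
\end{lemma}

\begin{proof}
In characteristic zero, we induct on $n$. For $n=1$, the function $\psi\circ Q$ is a constant multiple of a nontrivial character. For $n>1$ and $h\neq0$, the polynomial $Q(y+h)-Q(y)$ has degree $n-1$, and van der Corput's inequality applies.

In characteristic $p$, write $Q=\sum_j q_jy^j$. For $m\leq n$ prime to $p$, put $\psi_m(y)=\psi\big(\sum_e q_{mp^e}y^{p^e}\big)$. These are characters, and $\psi(Q(y))=\psi(q_0)\prod_m\psi_m(y^m)$. The character $\psi_n=q_n\cdot\psi$ is nontrivial on every nonzero ideal, so it is irrational. Now apply Lemma~\ref{lem:charp}.
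\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
The ideal $\fa=\{y:\chi\text{ is trivial on }yR\}$ is not cofinite. Choose a prime $\fp=\{y:by\in\fa\}$ with $D=R/\fp$ infinite. No cofinite ideal lies in $\fp$. Thus $ka\notin\fp$, where $as^k$ is the leading term of $P$. Also $I\not\subseteq\fp$, and after multiplying $b$ by an element of $I\setminus\fp$ we may assume that $b\in I$. By the choice of $b$, the character $b\cdot\chi$ descends to a character $\psi$ of $D$ that is nontrivial on every nonzero ideal.

For $s\in R$, write
\begin{align*}
P(s+by)=P(s)+b\,Q_s(y),\qquad Q_s(y)=P'(s)y+\dots+ab^{k-1}y^k,
\end{align*}
where the coefficient of $y^j$ is a multiple of $b^{j-1}$. Suppose that $P'(s)\notin\fp$. The image of $Q_s$ in $D[y]$ has degree $1$ if $b\in\fp$, and degree $k$ otherwise. In both cases, Lemma~\ref{lem:domain} shows that $\psi\circ Q_s$ has mean zero.

Let $\mathsf M$ and $\mathsf M'$ be invariant means on $I$ and $R$. Then $f\mapsto \mathsf M_s\mathsf M'_y f(s+by)$ is an invariant mean on $I$. For $f=\chi\circ P$, the inner mean vanishes unless $P'(s)\in\fp$. Since $P'$ is nonzero modulo $\fp$, the exceptional $s$ lie in finitely many cosets of $I\cap\fp$, which has infinite index in $I$. So this invariant mean assigns $0$ to $\chi\circ P$, and Theorem~\ref{thm:mean} finishes the proof.
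\end{proof}

\section{Simultaneous visits in the profinite completion}

Throughout this section, $R$ is Noetherian and $P$ is a tame polynomial with leading term $as^k$. We assume that $P(0)=0$ and that $0$ is regular for $P$, and we put $c=P'(0)$. Fix a cofinite ideal $I$ and $N\in\N$. Let $\lambda$ be the distribution of
\begin{align*}
\big(z+P(s_1),\dots,z+P(s_N)\big)\in\hR^N,
\end{align*}
where $z\in\hR$ and $s_1,\dots,s_N\in\overline I$ are independent and uniform. Each marginal of $\lambda$ is the Haar measure. Moreover, $\lambda$ is the product of the corresponding measures $\lambda_\fm$ on $\hR_\fm^N$.

\begin{proposition}\label{prop:star}
There is an open subgroup $B\leq\overline I$ such that
\begin{align*}
\int f_1\otimes\dots\otimes f_N\,d\lambda>0
\end{align*}
for all Borel functions $f_j\colon\hR\to[0,1]$ with $\int_Bf_j>0$ for $j=1,\dots,N$.
\end{proposition}

We use absolute continuity on finitely many factors $\hR_\fm$, and a spectral estimate on the product of the others.

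\subsection{The residue fields}

\begin{lemma}\label{lem:field}
There is $q_0=q_0(k,N)$ with the following property. Let $q>q_0$ be a prime power coprime to $k$, let $Q\in\F_q[s]$ have degree $k$, and let $w_1,\dots,w_N\in\F_q$. Then there are $z,s_1,\dots,s_N\in\F_q$ with $z+Q(s_j)=w_j$ and $Q'(s_j)\neq0$ for every $j$.
\end{lemma}

\begin{proof}
Consider the algebraic set $\mathcal{C}_0\subseteq\mathbb{A}^N$ defined by
\begin{align*}
Q(s_j)-Q(s_1)=w_j-w_1,\qquad 2\leq j\leq N.
\end{align*}
The fibres of each coordinate projection of $\mathcal{C}_0$ have at most $k^{N-1}$ points.

Let $t$ be an indeterminate. The polynomial $t^{-k}\big(Q(tu)-Q(t)-w_j+w_1\big)$ in $u$ has coefficients in $\F_q[[1/t]]$. Modulo $1/t$ it is a nonzero multiple of $u^k-1$, which has a simple root at $1$. By Hensel's lemma, $\mathcal{C}_0$ has a point $(t,\sigma_2,\dots,\sigma_N)$ over $\F_q((1/t))$. This is the generic point of a curve $\mathcal{C}\subseteq\mathcal{C}_0$ defined over $\F_q$.

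Since $\F_q$ is algebraically closed in $\F_q((1/t))$, the curve $\mathcal{C}$ is geometrically irreducible. It is a component of $\mathcal{C}_0$, so its degree is at most $k^{N-1}$. The Lang--Weil estimate \cite{LW} gives $|\mathcal{C}(\F_q)|=q+O_{k,N}(\sqrt q)$. At most $N(k-1)k^{N-1}$ of these points have $Q'(s_j)=0$ for some $j$. For large $q$, take any other point and put $z=w_1-Q(s_1)$.
\end{proof}

\subsection{The local factors}

\begin{lemma}\label{lem:ac}
For every $\fm$ there is an open subgroup $B_\fm\leq I_\fm$ such that the Haar measure of $B_\fm^N$ is absolutely continuous with respect to $\lambda_\fm$. For all but finitely many $\fm$, one can take $B_\fm=\hR_\fm$.
\end{lemma}

\begin{proof}
Let $L$ be a proper open ideal of $\hR_\fm$, and let $\theta(u)=u+u^2g(u)$ with $g\in\hR_\fm[u]$. For $u,u'\in L$, the difference $\theta(u)-\theta(u')$ is a unit times $u-u'$. So $\theta$ permutes $L/L'$ for every open ideal $L'\subseteq L$, and it preserves the Haar measure of $L$.

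For an arbitrary $\fm$, take $L=(I\fm)_\fm$ and $B_\fm=c^2L$. Both $cL$ and $B_\fm$ are open, because $cR$ is cofinite. We have $P(cu)=c^2\theta(u)$ with $\theta$ as above. Hence $P$ maps the Haar measure of $cL$ to that of $B_\fm$. The event that $z\in B_\fm$ and $s_1,\dots,s_N\in cL$ has positive probability. Conditionally on it, the tuple $(z+P(s_j))_j$ is uniform on $B_\fm^N$.

Now suppose that $kaI\not\subseteq\fm$ and $|R/\fm|>q_0$. By Lemma~\ref{lem:cofinite}(2), this excludes finitely many $\fm$. Let $L$ be the maximal ideal of $\hR_\fm$. Given $w_1,\dots,w_N\in\hR_\fm$, Lemma~\ref{lem:field} provides $z^*,s_1^*,\dots,s_N^*$ such that $z^*+P(s_j^*)\in w_j+L$ and each $P'(s_j^*)$ is a unit. Then
\begin{align*}
P(s_j^*+u)=P(s_j^*)+P'(s_j^*)\,\theta_j(u)
\end{align*}
with $\theta_j$ as above. Conditionally on $z\in z^*+L$ and $s_j\in s_j^*+L$ for all $j$, the tuple $(z+P(s_j))_j$ is therefore uniform on $\prod_j(w_j+L)$. Finitely many of these boxes cover $\hR_\fm^N$.
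\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $ka\notin\fm$, and let $q=|R/\fm|$. Every nontrivial character $\chi$ of $\hR_\fm$ satisfies
\begin{align*}
\Big|\int_{\hR_\fm}\chi(P(s))\,ds\Big|\leq\frac{k}{\sqrt q}.
\end{align*}
\end{lemma}

\begin{proof}
Let $n\geq0$ be the largest integer such that $\chi$ is nontrivial on $\fm^n$. If $n=0$, this is Weil's bound \cite{We} for a polynomial over $\F_q$ of degree prime to $q$. If $n\geq1$, then $\chi(P(s+y))=\chi(P(s))\chi(P'(s)y)$ for $y\in\fm^n$. The average over $y\in\fm^n/\fm^{n+1}$ vanishes whenever $P'(s)$ is a unit. The remaining $s$ have measure at most $(k-1)/q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:star}}

\begin{proof}
Put $B=\prod_\fm B_\fm$, which is open by Lemma~\ref{lem:ac}. Given $f_1,\dots,f_N$, let $\delta=\prod_j\int_Bf_j>0$ and $\varepsilon=\delta/(2N)$. Choose a finite set $\Sigma$ of maximal ideals such that every $\fm\notin\Sigma$ satisfies
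\begin{align*}
B_\fm=I_\fm=\hR_\fm,\qquad ka\notin\fm,\qquad k\,|R/\fm|^{-1/2}\leq\varepsilon.
\end{align*}
Splitting the factors according to whether $\fm\in\Sigma$, write $\hR=Z'\times Z''$, $B=B'\times Z''$ and $\lambda=\lambda'\times\lambda''$.

On $L^2(Z'')$, consider the operator $Kg(z)=\int_{Z''}g(z+P(s))\,ds$. Every character is an eigenfunction of $K$, and the eigenvalue is a product of local integrals. For a nontrivial character it has modulus at most $\varepsilon$, by Lemma~\ref{lem:gap}. Thus $\|Kg-\int g\|_2\leq\varepsilon$ when $0\leq g\leq1$. For $g_1,\dots,g_N\colon Z''\to[0,1]$, it follows that
\begin{align}\label{eq:tail}
\int g_1\otimes\dots\otimes g_N\,d\lambda''=\int_{Z''}\prod_{j=1}^NKg_j\geq\prod_{j=1}^N\int_{Z''}g_j-N\varepsilon.
\end{align}

For $\mathbf w=(w_1,\dots,w_N)\in(Z')^N$, let $\phi(\mathbf w)\geq 0$ be the left-hand side of \eqref{eq:tail} with $g_j=f_j(w_j,\cdot)$. Integrating over $(B')^N$ gives $\int_{(B')^N}\phi\geq\delta/2$. So $\phi$ is positive on a subset of $(B')^N$ of positive Haar measure. Since $\Sigma$ is finite, Lemma~\ref{lem:ac} shows that this subset has positive $\lambda'$-measure. Therefore $\int f_1\otimes\dots\otimes f_N\,d\lambda=\int\phi\,d\lambda'>0$.
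\end{proof}

\section{The saturation theorem}

We first prove a statement about open sets, and then pass to generic points.

\begin{proposition}\label{prop:open}
Let $R$ be a Noetherian ring and $(X,T)$ a minimal $R$-system. Let $P$ be tame, with $P(0)=0$ and with $0$ regular. Let $I$ be a cofinite ideal and $Y$ an $I$-component. Suppose that an open set $U$ meets every $J$-component contained in $Y$, for every cofinite ideal $J\subseteq I$. Then $Y\cap\bigcup_{s\in I}T^{-P(s)}U$ is dense in $Y$.
\end{proposition}

\begin{proof}
Let $V\subseteq Y$ be a nonempty open set. Choose $g_1,\dots,g_N\in I$ with $Y=\bigcup_jT^{g_j}V$, and put $U_j=T^{g_j}(U\cap Y)$. Each $U_j$ again meets every $J$-component contained in $Y$. It is enough to find $x\in X$ and $s_1,\dots,s_N\in I$ such that
\begin{align}\label{eq:visits}
T^{P(s_j)}x\in U_j,\qquad j=1,\dots,N.
\end{align}
Indeed, $P(s_1)\in I$, so $x\in Y$. Thus $T^{-g_j}x\in V$ for some $j$, and $T^{P(s_j)}$ maps this point into $U$.

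Let $R$ act on $X\times\hR$ by $S^r(x,z)=(T^rx,z+r)$, and take a minimal subset $M$. It projects onto $X$. After translating the second coordinate, we may assume that $(y_0,0)\in M$ for some $y_0\in Y$. Let $\mu$ be an ergodic measure on $M$. Its second marginal is the Haar measure. Put $F_j=1_{U_j\times\hR}$, and let $f_j\colon\hR\to[0,1]$ be the conditional expectation of $F_j$ on the second coordinate.

We claim that $f_j$ has positive integral over every open subgroup of $\overline I$. Such a subgroup contains $\overline J$ for some cofinite ideal $J\subseteq I$. The $J$-component of $y_0$ meets $U_j$, so $T^ry_0\in U_j$ for some $r\in J$. The open set $U_j\times\overline J$ then contains $S^r(y_0,0)\in M$. It has positive measure, which proves the claim.

By ergodicity, the eigenfunctions of $(M,\mu,S)$ with rational eigenvalue are the scalar multiples of the characters of $\hR$. There are countably many rational characters, so the spectral measure of $F_j-f_j$ gives them no mass. Fix a F\o lner sequence $(\Lambda_n)$ in $I$. By Proposition~\ref{prop:weyl} and the spectral theorem, the averages of $(F_j-f_j)\circ S^{P(s)}$ over $s\in\Lambda_n$ tend to zero in $L^2(\mu)$. For a rational character $\chi$, the function $\chi\circ P$ is periodic, with mean $\int_{\overline I}\chi(P(s))\,ds$ on $I$. Hence
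\begin{align*}
\E_{s\in\Lambda_n}F_j\circ S^{P(s)}\longrightarrow h_j\quad\text{in }L^2(\mu),\qquad\text{where }h_j(x,z)=\int_{\overline I}f_j(z+P(s))\,ds.
\end{align*}
By the claim and Proposition~\ref{prop:star},
\begin{align*}
\int h_1\cdots h_N\,d\mu=\int f_1\otimes\dots\otimes f_N\,d\lambda>0.
\end{align*}
As a limit of the averages above, $h_j$ vanishes almost everywhere outside $\big(\bigcup_{s\in I}T^{-P(s)}U_j\big)\times\hR$. So these $N$ sets have a common point, and \eqref{eq:visits} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first treat the single element $r=0$, assuming that it is regular and that $P(0)=0$. Let $\pi\colon X\to X_{\operatorname{rat}}$ be the factor map and $\mathcal U$ a countable base of $X$. For $U\in\mathcal U$, put $C_U=\overline{\pi(U)}$. Remove from $X$ the following sets:
\begin{enumerate}
\item $\pi^{-1}(\partial C_U)$, for $U\in\mathcal U$;
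\item $Y\setminus\bigcup_{s\in R}T^{-P(s)}U$, for $U\in\mathcal U$ and every component $Y$ of a cofinite ideal with $\pi(Y)\subseteq C_U$.
\end{enumerate}
There are countably many of them, and they are closed. The sets in (1) are nowhere dense because $\partial C_U$ is. In (2), every component $Y'\subseteq Y$ satisfies $Y'=\pi^{-1}(\pi(Y'))$, and $\pi(Y')$ is a nonempty open subset of $C_U$. So $Y'$ meets $U$, and Proposition~\ref{prop:open} shows that the sets in (2) are nowhere dense too. What remains is a dense $G_\delta$ set.

Let $x$ belong to it, let $\pi(y)=\pi(x)$, and let $U\in\mathcal U$ contain $y$. By (1), the point $\pi(x)$ is interior to $C_U$. Hence $x$ lies in a component $Y$ with $\pi(Y)\subseteq C_U$. By (2), $T^{P(s)}x\in U$ for some $s$. This proves the assertion for $r=0$.

In general, for each regular $r$, the polynomial $P(r+s)-P(r)$ in $s$ is tame, vanishes at $0$, and has $0$ as a regular element. Let $\Omega_r$ be the dense $G_\delta$ set just obtained for it. Then $\Omega=\bigcap_rT^{-P(r)}\Omega_r$, the intersection being over all regular $r$, has the required property.
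\end{proof}

\section{Dense polynomial orbits}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C}. Both use the following system. Write $M_m$ for the additive group of $m\times m$ matrices over $\F_p$.

\begin{proposition}\label{prop:system}
There are integers $m_j\geq2$, a totally minimal system $(X,T)$ for the group $G=\bigoplus_{j\geq1}M_{m_j}$ with no nonconstant continuous eigenfunction, and a continuous surjection $\varphi\colon X\to\{0,1,2,3\}$, such that
\begin{align*}
|\varphi(T^gx)-\varphi(x)|\leq1
\end{align*}
for all $x\in X$ and all $g=(b_j)_j\in G$ with $\rk b_j\leq1$ for every $j$.
\end{proposition}

The construction is an inductive one in which every block contains all blocks of the previous level. To keep the inequality, the blocks of each level must form a connected graph.

Our graphs are undirected and have a loop at every vertex. Adjacency is written $\sim$, and a \emph{morphism} is a map that preserves it. In $\Z$ we put $i\sim j$ if $|i-j|\leq1$, and in $M_m$ we put $b\sim b'$ if $\rk(b-b')\leq1$. Both graphs are connected. Two morphisms $w,w'$ on $M_m$ are adjacent if $w(b)\sim w'(b')$ whenever $b\sim b'$. If a group $H$ acts on a graph $W$ by automorphisms, then $H\times M_m$ acts on the graph of morphisms $M_m\to W$ by
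\begin{align*}
((h,a)w)(b)=h\,w(b+a).
\end{align*}

\begin{lemma}\label{lem:graph}
Let $H$ act on a finite connected graph $W$. For some $m\geq2$, the graph of surjective morphisms $M_m\to W$ has a connected component that is invariant under $H\times M_m$ and contains a morphism depending only on the rank.
\end{lemma}

\begin{proof}
Choose a surjective morphism $\gamma\colon\Z\to W$ that is periodic, with period $\ell$, and put $m=2\ell+|W|+2$.

Two morphisms $d\leq d'$ from $M_m$ to $\Z$ are joined by a path of morphisms lying between them. To see this, choose $b$ with $d(b)$ minimal subject to $d(b)<d'(b)$. A neighbour $b'$ with $d(b')<d(b)$ would satisfy $d(b')=d'(b')\geq d'(b)-1\geq d(b)$, which is absurd. So raising $d(b)$ by one gives a morphism. It is adjacent to $d$, and we repeat.

Put $d_a(b)=\rk(b+a)$. Let $\mathcal D$ be the set of morphisms $d\colon M_m\to\Z$ such that $|d-d_a-n|\leq1$ for some $a\in M_m$ and $n\in\Z$. If $a\sim a'$, the previous paragraph joins $d_{a'}+n$ to $d_a+n+1$ inside $\mathcal D$. Hence all the morphisms $d_a+n$ lie in one component of $\mathcal D$. The image of any $d\in\mathcal D$ is an interval of at least $m-1$ integers.

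Call a morphism $\gamma'\colon\Z\to W$ \emph{full} if it maps every interval of $m-1$ integers onto $W$. For such a $\gamma'$, all the maps $\gamma'\circ(d_a+n)$ lie in one component of the graph of surjective morphisms. The morphism $\gamma$ is full. Let $W'$ be the component of $w_0=\gamma\circ d_0$. It contains $\gamma\circ d_a$, which is the translate of $w_0$ by $a\in M_m$.

For $h\in H$, let $\gamma'$ agree with $\gamma$ on the integers $i\leq m$, put $\gamma'(m+|W|+i)=h\gamma(i)$ for $i\geq0$, and fill the gap with a path in $W$. Every interval of $m-1$ integers contains $\ell$ consecutive integers from one of the two half-lines, so $\gamma'$ is full. Moreover,
\begin{align*}
\gamma'\circ d_0=w_0\quad\text{and}\quad\gamma'\circ(d_0+m+|W|)=hw_0.
\end{align*}
Thus $hw_0\in W'$. It follows that $W'$ is invariant under $H\times M_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
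Let $W_0=\{0,1,2,3\}\subseteq\Z$ and $G_0=0$. Given the action of $G_{j-1}$ on $W_{j-1}$, let $m_j$ and $W_j$ be the integer and the component from Lemma~\ref{lem:graph}, and put $G_j=G_{j-1}\times M_{m_j}$. Evaluation at $0$ is a $G_{j-1}$-equivariant map $W_j\to W_{j-1}$. It is onto, since $W_j$ is invariant under $M_{m_j}$ and consists of surjections.

Let $X$ be the inverse limit of the finite sets $W_j$, with points $x=(x_j)_{j\geq0}$. An element of $G_j$ acts compatibly on all $W_i$ with $i\geq j$, so $G=\bigcup_jG_j$ acts on $X$ by homeomorphisms. For $b\in M_{m_j}$,
\begin{align}\label{eq:eval}
(T^bx)_{j-1}=x_j(b).
\end{align}
Each $x_j$ is surjective, so every orbit meets every cylinder, and $X$ is minimal.

Put $\varphi(x)=x_0$. For $g=(b_1,\dots,b_j)$ we have $\varphi(T^gx)=x_j(b_j)(b_{j-1})\cdots(b_1)$. Suppose that $b_i\sim0$ for all $i$. Then $x_j(b_j)\sim x_j(0)$, hence $x_j(b_j)(b_{j-1})\sim x_j(0)(0)$, and continuing in this way $\varphi(T^gx)\sim\varphi(x)$.

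Let $f\neq0$ be continuous, with $f\circ T^g=\chi(g)f$ for all $g$. Since $f^p$ is invariant, it is constant. So $f$ is locally constant and nowhere zero, and $f(x)=\tilde f(x_{j-1})$ for some $j$ and some function $\tilde f$. Choose $x$ such that $x_j$ depends only on the rank. By \eqref{eq:eval},
\begin{align*}
\chi(b)f(x)=\tilde f(x_j(b)),\qquad b\in M_{m_j},
\end{align*}
so $\chi(b)$ depends only on $\rk b$. The matrices $E_{11}$, $E_{12}$ and $E_{11}+E_{12}$ all have rank one. Hence $\chi$ is trivial on matrices of rank one, and so on $M_{m_j}$. Since $x_j$ is onto, $\tilde f$ is constant.

Finally, if a subgroup of finite index did not act minimally, its components would give a nontrivial finite factor, and hence a nonconstant eigenfunction. So $X$ is totally minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In a totally minimal system $\Krat(X)=X\times X$. By Theorem~\ref{thm:A}, a tame polynomial with a regular element over an infinite Noetherian ring therefore has the dense orbit property.

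In (1), every nonzero ideal is cofinite, so $P$ is tame. Also $P'\neq0$, and any $r$ with $P'(r)\neq0$ is regular. In (2), if $R/kR$ is finite, then $s^k$ is tame and $r=1$ is regular.

Conversely, suppose that $R/kR$ is infinite. Then $R$ has a quotient $D$ that is an infinite domain, of characteristic $p$ dividing $k$. Let $D^p$ be its subring of $p$-th powers. We claim that the group $D/D^p$ is infinite. Otherwise it is a finite module over the infinite ring $D^p$, so $u^pD\subseteq D^p$ for some $u\neq0$. The fraction field of $D$ is then perfect. This is impossible for an infinite finitely generated field of characteristic $p$.

So $D/D^p$ is an $\F_p$-vector space of countably infinite dimension, and it is isomorphic to the group $G$ of Proposition~\ref{prop:system}. Let $R$ act on the system $X$ of that proposition through the surjection $R\to D/D^p\cong G$. The action is totally minimal, $X$ has more than one point, and every $k$-th power acts as the identity.
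\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $G$, $X$ and $\varphi$ from Proposition~\ref{prop:system}. Rename the variables of $R$ as $u_{j,i}$ and $v_{j,i}$, with $j\geq1$ and $1\leq i\leq m_j$. Define an additive surjection $\rho\colon R\to G$ as follows: the $(i,i')$ entry of the $j$-th matrix of $\rho(r)$ is the coefficient of $u_{j,i}^p\,v_{j,i'}$ in $r$. Let $R$ act on $X$ through $\rho$. This action is totally minimal and has no nonconstant continuous eigenfunction.

Let $s\in R$ have constant term $c$ and linear part
\begin{align*}
L=\sum_{j,i}(\alpha_{j,i}u_{j,i}+\beta_{j,i}v_{j,i}).
\end{align*}
Then $s^p-s$ has constant term $0$ and linear part $-L$. So the homogeneous part of $P(s)$ of degree $p+1$ is $c(-L)^{p+1}=cL^pL$. The $j$-th matrix of $\rho(P(s))$ is therefore $(c\,\alpha_{j,i}\beta_{j,i'})_{i,i'}$, which has rank at most one.

The choices $s=1+u_{j,i}+v_{j,i'}$ give all the matrix units, which proves (1). By Proposition~\ref{prop:system}, the orbit $\{T^{P(s)}x:s\in R\}$ lies in the closed set $\{y:|\varphi(y)-\varphi(x)|\leq1\}$. This set is not all of $X$, since $\varphi$ takes four values. This proves (2).
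\end{proof}

\end{document}
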